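\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newenvironment{pr}[1]{\par\noindent{\bf Proof of #1.\ }}{\hfill\qed\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ent}{\mathcal{S}}
\allowdisplaybreaks[1]

\begin{document}
\title[Gravothermal collapse without symmetry]{Finite-time blowup of nonradial solutions to the Smoluchowski--Poisson system below the Antonov energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the gravothermal catastrophe takes place in finite time, with no symmetry assumption, for the three-dimensional Smoluchowski--Poisson system with conserved energy. In a ball, all solutions of a given energy blow up if and only if that energy lies below Antonov's critical value, and every global solution converges to an isothermal sphere. In an arbitrary smooth bounded domain and at any energy, large entropy forces blowup. The second moment method does not give these results, because the temperature rises as the cloud contracts. The proof rests on two estimates by the entropy production. One bounds the temperature, and the other bounds the deviation of the density from spherical symmetry. We also obtain the sharp blowup threshold for nonradial solutions at fixed temperature.
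\end{abstract}
\maketitle

\section{Introduction}
A self-gravitating gas in an insulated container heats up when it contracts. Antonov \cite{An} and Lynden-Bell and Wood \cite{LW} found that a gas of mass $M$ in a ball of radius $R$ has no spherical thermal equilibrium if its energy is less than about $-0.335\,\mathsf{G}M^2/R$, where $\mathsf G$ is the gravitational constant. Such a gas is expected to collapse, a scenario known as the gravothermal catastrophe. Chavanis, Sommeria and Robert \cite{CSR} proposed an evolution equation which conserves mass and energy and increases entropy, so that this expectation can be tested dynamically. In units with $4\pi\mathsf G=1$, their model is the Smoluchowski--Poisson system
\begin{equation}\label{SP}
\left\{
\begin{aligned}
&\partial_tu=\nabla\cdot(\theta\nabla u-u\nabla v), && t>0,\ x\in\Omega,\\
&v(t,x)=\int_\Omega G(x,y)u(t,y)\dd y, && t>0,\ x\in\Omega,\\
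&(\theta\nabla u-u\nabla v)\cdot\nu=0, && t>0,\ x\in\partial\Omega,\\
&u(0,x)=u_0(x), && x\in\Omega,
\end{aligned}
\right.
\end{equation}
in which the temperature $\theta=\theta(t)>0$ is determined by the conservation of
\begin{equation}\label{energy}
E=\frac32M\theta-\frac12\int_\Omega uv\dd x,\qquad M=\int_\Omega u\dd x.
\end{equation}
Here $\Omega\subset\R^3$ is a smooth bounded domain with outer normal $\nu$, $u$ is the density, and $-v$ is the gravitational potential. We treat both of the usual kernels:
\begin{itemize}
\item[(N)] the Newtonian kernel $G(x,y)=(4\pi|x-y|)^{-1}$;
\item[(D)] the Green function of $-\Delta$ in $\Omega$ with the Dirichlet condition.
\end{itemize}
The substitution $(u,\theta,E,t)\mapsto(u/M,\theta/M,E/M^2,Mt)$ allows us to take $M=1$ from now on. An \emph{initial datum} is a nonnegative $u_0\in C(\overline\Omega)$ of mass one together with a temperature $\theta_0>0$. It generates a unique classical solution on a maximal interval $[0,T)$. If $T<\infty$, then $\limsup_{t\to T}\|u(t)\|_\infty=\infty$ (Lemma \ref{lem:local}), and we say that the solution blows up in finite time.

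Chavanis, Rosier and Sire \cite{CRS} studied spherically symmetric solutions by formal analysis and numerical simulation. They predicted a finite-time singularity below Antonov's energy, and likewise below a critical temperature when $\theta$ is kept fixed. Local solvability of \eqref{SP}--\eqref{energy} was studied by Rosier \cite{Ro} and by van Duijn, Guerra and Peletier \cite{DGP}. The latter authors also gave sufficient conditions for global existence and for blowup of radial solutions, using a comparison principle for the accumulated mass. Biler and Nadzieja \cite{BN} extended the model to other dimensions. They obtained global existence in the plane and a blowup result for large data of negative energy in three dimensions. More general pressure laws are considered in \cite{St}. At fixed temperature, blowup for large mass goes back to \cite{BHN} for radial solutions and to \cite{Bi} for star-shaped domains. We know of no earlier proof that the thermodynamic thresholds are the true blowup thresholds for solutions without symmetry, and of no blowup criterion for \eqref{SP}--\eqref{energy} that applies in every domain at every energy.

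The difficulty comes from the temperature. If $\Omega$ is star-shaped about the origin, the virial identity (Lemma \ref{lem:virial}) gives
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega|x|^2u\dd x\le 6\theta-\int_\Omega uv\dd x=3\theta+2E.
\]
However negative $E$ may be, the right-hand side is positive once $\theta$ is large, and in the simulations of \cite{CRS} the temperature does grow during collapse. The entropy and its production,
\begin{equation}\label{SD}
\Ent=\frac32\ln\theta-\int_\Omega u\ln u\dd x,\qquad
\D=\int_\Omega u\Big|\nabla\Big(\ln u-\frac v\theta\Big)\Big|^2\dd x,
\end{equation}
are related by
\begin{equation}\label{H}
\frac{\mathrm d\Ent}{\mathrm dt}=\theta\D .
\end{equation}
But $\Ent$ is unbounded above at every energy, so \eqref{H} alone does not exclude a collapse that takes infinitely long. Furthermore, Antonov's value is computed from spherical equilibria only, whereas a nonradial solution might approach a singular equilibrium whose symmetry is not known.

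To state the results, let $\psi$ solve Emden's problem
\begin{equation}\label{emden}
\psi''+\frac2\xi\psi'=e^{-\psi}\quad(\xi>0),\qquad \psi(0)=\psi'(0)=0,
\end{equation}
and put
\[
\eta(\xi)=\xi\psi'(\xi),\qquad
\Lambda(\xi)=\frac{3}{2\xi\psi'(\xi)}-\frac{e^{-\psi(\xi)}}{\psi'(\xi)^2},\qquad
\eta_c=\max_{\xi>0}\eta,\qquad \Lambda_c=\max_{\xi>0}\Lambda .
\]
Numerically $\eta_c\approx2.52$ and $\Lambda_c\approx0.335$; these values play no role in the proofs. The Antonov energy of the ball $B_R$ is
\[
E_c=-\frac{\Lambda_c}{4\pi R}\quad\text{in case (N)},\qquad
E_c=-\frac{\Lambda_c}{4\pi R}+\frac1{8\pi R}\quad\text{in case (D)}.
\]
An \emph{isothermal sphere} of temperature $\theta$ is a radial probability density on $B_R$ of the form $u=\mu e^{v/\theta}$, where $\mu>0$ is constant and $v$ is the potential of $u$. These densities are listed in Lemma \ref{lem:emden}.

\begin{theorem}\label{thm1}
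Let $\Omega=B_R$, and let $G$ be as in {\rm(N)} or {\rm(D)}.
\begin{itemize}
\item[(i)] All solutions to \eqref{SP}--\eqref{energy} with energy $E$ blow up in finite time if and only if $E<E_c$.
\item[(ii)] For every global solution there is an isothermal sphere $u_\infty$, with the same energy and with entropy at least $\Ent(0)$, such that as $t\to\infty$
\begin{equation}\label{conv}
u(t)\rightharpoonup u_\infty\ \text{ as measures on }\overline\Omega,\qquad
\int_t^{t+1}\|u(s)-u_\infty\|_1\dd s\to0 .
\end{equation}
\end{itemize}
\end{theorem}

The initial density need not be symmetric, concentrated or close to an equilibrium. By (ii), a solution with $E\ge E_c$ also blows up if its entropy exceeds that of each isothermal sphere of energy $E$. A criterion of this kind holds in every domain.

\begin{theorem}\label{thm2}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $G$ be as in {\rm(N)} or {\rm(D)}. There is $C_*=C_*(\Omega)>0$ such that solutions to \eqref{SP}--\eqref{energy} have the following properties.
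\begin{itemize}
\item[(i)] If $\Ent(0)>\Ent_*:=\ln|\Omega|+\frac32\ln\max\{E,4C_*\}$, then
\[
T\le2\sqrt{C_*}\,|\Omega|\,e^{-\Ent(0)}.
\]
\item[(ii)] Let $E\in\R$ and $1\le p<6/5$. Every continuous probability density on $\overline\Omega$ is the $L^p$ limit of the densities of initial data with energy $E$ whose blowup times tend to zero.
\item[(iii)] If $\Omega$ is star-shaped and $E<-\frac32C_*$, then every solution blows up in finite time.
\end{itemize}
\end{theorem}

Part (iii) fails in a solid torus, see Remark \ref{rem:torus}. Our last result concerns constant $\theta$, in which case \eqref{SP} is a parabolic-elliptic Keller--Segel system.

\begin{theorem}\label{thm3}
Let $\Omega=B_R$, let $G$ be as in {\rm(N)} or {\rm(D)}, and consider \eqref{SP} with a constant $\theta>0$ in place of \eqref{energy}. All solutions blow up in finite time if and only if $\theta<(4\pi\eta_cR)^{-1}$. Every global solution satisfies \eqref{conv} for an isothermal sphere $u_\infty$ of temperature $\theta$.
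\end{theorem}

\medskip\noindent
\textbf{Sketch of the proofs.}
The first step is the inequality
\[
\theta\le\max\{E,\ C_*(1+\D)^2\}.
\]
If $\theta$ is large, then \eqref{energy} makes the gravitational energy large. Unless $\D$ is large too, most of this energy lies in a set whose projections onto the three coordinate axes have small length. There is then a uniformly small Lipschitz vector field whose gradient is the identity on that set. In the virial identity for this field, gravity gives a large term, while the pressure and the wall give small ones. Only the flux can make up the difference, and so $\D$ is large after all. Together with \eqref{H}, this gives $\mathrm d\Ent/\mathrm dt\ge ce^{\Ent}$ at high entropy.

A global solution therefore has bounded entropy, and $\D\to0$ along a sequence of times. In the ball, the second step is to test the flux with the velocity field of a continuous Steiner symmetrization. This bounds the asymmetry of $u$ by $\D$, in a form that survives $L^1$ convergence. The limit is thus radial even if it is singular. A last use of the virial identity shows that no energy is lost in the limit, whence $E\ge E_c$.

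\medskip
Section \ref{sec:temp} contains the temperature estimate, and Section \ref{sec:sym} the symmetry and compactness results in the ball. The three theorems are deduced in Section \ref{sec:proof}. Appendix \ref{sec:app} supplies the standard facts about local solutions and isothermal spheres.

\section{Temperature estimates in general domains}\label{sec:temp}
The estimates of this section and the next hold at a fixed time and do not use the evolution equation. A \emph{state} is a pair $(u,\theta)$, where $u\in C^1(\overline\Omega)$ is positive with mass one and $\theta>0$. We extend $u$ by zero outside $\Omega$ and define $v$, $E$, $\Ent$ and $\D$ as above. Let $\Omega'=\R^3$ in case (N) and $\Omega'=\Omega$ in case (D), and set
\[
\W=\int_\Omega uv\dd x=\int_{\Omega'}|\nabla v|^2\dd x,\qquad J=\theta\nabla u-u\nabla v .
\]
Since $J=\theta u\nabla(\ln u-v/\theta)$, the Cauchy--Schwarz inequality gives
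\begin{equation}\label{J}
\|J\|_1\le\theta\sqrt\D .
\end{equation}
In both cases $G$ is symmetric and satisfies
\begin{equation}\label{green}
0\le G(x,y)\le\frac1{4\pi|x-y|},\qquad |\nabla_xG(x,y)|\le\frac{C}{|x-y|^2};
\end{equation}
see \cite{GW} for (D). In this section, $C$ denotes constants that depend only on $\Omega$. Our aim is the following bound.

\begin{proposition}\label{prop:temp}
There is $C_*=C_*(\Omega)>0$ such that every state satisfies
\[
\theta\le\max\{E,\ C_*(1+\D)^2\}.
\]
\end{proposition}

\begin{remark}
For radial solutions of the fully parabolic Keller--Segel system, bounds on the energy in terms of its dissipation were used by Winkler \cite{Wi} to prove blowup and by Hosono \cite{Ho} to prove boundedness. In \cite{Ho} the flux is tested with the field $x$ on centered balls and estimated by Cauchy--Schwarz. We estimate the flux in the same way, but with a field constructed from $u$, since the number and positions of the concentration points are unknown.
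\end{remark}

The proof requires three lemmas. The first is the virial identity. The pressure on the wall is $P=\theta u$ in case (N) and $P=\theta u+\frac12|\partial_\nu v|^2$ in case (D).

\begin{lemma}\label{lem:virial}
For every state and every Lipschitz field $X:\R^3\to\R^3$,
\begin{multline}\label{virial}
\int_{\Omega'}\Big(\frac12|\nabla v|^2\,\nabla\cdot X-\nabla v\cdot(DX)\nabla v\Big)\dd x+\int_{\partial\Omega}P\,X\cdot\nu\dd\sigma\\
=\theta\int_\Omega u\,\nabla\cdot X\dd x+\int_\Omega X\cdot J\dd x .
\end{multline}
In particular,
\begin{gather}
\frac12\W+\int_{\partial\Omega}P\,x\cdot\nu\dd\sigma=3\theta+\int_\Omega x\cdot J\dd x,\label{virial-x}\\
\int_{\partial\Omega}P\dd\sigma\le C\big(\W+\theta+\theta\sqrt\D\big).\label{wall}
\end{gather}
\end{lemma}

\begin{pr}{Lemma \ref{lem:virial}}
The tensor $\mathcal T=\nabla v\otimes\nabla v-\frac12|\nabla v|^2\,\mathrm{Id}$ has divergence $-u\nabla v$ in $\Omega'$. Hence
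\[
\int_\Omega X\cdot J\dd x=\theta\int_\Omega X\cdot\nabla u\dd x+\int_{\Omega'}X\cdot(\nabla\cdot\mathcal T)\dd x .
\]
We integrate both terms by parts. In case (D), $\mathcal T\nu=\frac12|\partial_\nu v|^2\nu$ on $\partial\Omega$. In case (N), $v\in W^{2,q}_{\rm loc}(\R^3)$ for all $q<\infty$ and $\mathcal T=O(|x|^{-4})$, so $\mathcal T$ produces no boundary term. This proves \eqref{virial}. The choice $X=x$ gives \eqref{virial-x}. Choosing a smooth compactly supported extension of $\nu$ and using \eqref{J}, we get \eqref{wall}.
\end{pr}

The second lemma shows that $\D$ limits the concentration of mass.

\begin{lemma}\label{lem:equi}
For every state, $h=\sqrt u\,e^{-v/(2\theta)}$ satisfies $\|h\|_2\le1$ and $\|\nabla h\|_2^2\le\D/4$. Moreover, for every measurable $F\subset\Omega$ and every $L>0$,
\begin{gather}
\int_Fu\dd x\le\frac{\W}{L\theta}+Ce^L(1+\D)|F|^{2/3},\label{equi}\\
\int_\Omega u\ln^+u\dd x\le\frac{3\W}{2\theta}+\frac32\ln(1+\D)+C.\label{LlogL}
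\end{gather}
\end{lemma}

\begin{pr}{Lemma \ref{lem:equi}}
As $v\ge0$, we have $h^2\le u$. Also $\nabla h=\frac12h\nabla(\ln u-v/\theta)$. This gives the first two bounds, and Sobolev's inequality yields $\|h^2\|_3\le C(1+\D)$.

The set $\{v>L\theta\}$ carries mass at most $\W/(L\theta)$. On its complement $u\le e^Lh^2$, so \eqref{equi} follows from H\"older's inequality.

Jensen's inequality for the probability measure $u\dd x$ gives
\[
2\int_\Omega u\ln u\dd x-\frac{3\W}\theta=\int_\Omega u\ln\frac{h^6}{u}\dd x\le\ln\int_\Omega h^6\dd x\le3\ln(1+\D)+C .
\]
Since $u\ln^+u\le u\ln u+1/e$, we obtain \eqref{LlogL}.
\end{pr}

The third lemma locates the gravitational energy. Let $\mathcal M$ be the centered Hardy--Littlewood maximal operator. We use the classical inequalities \cite[Chapter I]{Ste}
\begin{equation}\label{maximal}
|\{\mathcal Mf>K\}|\le\frac{C\|f\|_1}K,\qquad
\int_{B'}\mathcal Mf\dd x\le C_{B'}\Big(1+\int|f|\ln^+|f|\dd x\Big),
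\end{equation}
valid in any dimension for $K>0$ and any ball $B'$.

\begin{lemma}\label{lem:loc}
For every state and every $K\ge1$ there are open sets $A_1,A_2,A_3\subset\R$ with $|A_i|\le C/K$ such that $A=A_1\times A_2\times A_3$ satisfies
\[
\int_{\Omega'\setminus A}|\nabla v|^2\dd x\le CK\Big(1+\int_\Omega u\ln^+u\dd x\Big).
\]
\end{lemma}

\begin{pr}{Lemma \ref{lem:loc}}
Let $u_i$ be the marginal density of $u$ in the variable $x_i$, and put $A_i=\{\mathcal Mu_i>K\}$. Then $|A_i|\le C/K$ by \eqref{maximal}. If $x\notin A$, then $x_i\notin A_i$ for some $i$. The ball $B_r(x)$ lies in the slab $\{|y_i-x_i|<r\}$, and therefore
\[
\int_{B_r(x)}u\dd y\le\min\Big\{2Kr,\ \frac{4\pi}3r^3\mathcal Mu(x)\Big\}\qquad\text{for all }r>0 .
\]
Arguing as in Hedberg \cite{He}, we deduce from \eqref{green} that for $x\in\Omega'\setminus A$
\begin{align*}
|\nabla v(x)|&\le C\int_0^\infty\frac1{r^3}\int_{B_r(x)}u\dd y\dd r\\
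&\le C\int_0^\infty\min\Big\{\frac K{r^2},\ \mathcal Mu(x)\Big\}\dd r\le C\sqrt{K\,\mathcal Mu(x)} .
\end{align*}
Fix a ball $B'$ containing the unit neighborhood of $\Omega$. We square this bound, integrate over $(B'\cap\Omega')\setminus A$, and apply \eqref{maximal}. On $\Omega'\setminus B'$ we have $|\nabla v(x)|\le C\operatorname{dist}(x,\Omega)^{-2}$, so this region contributes at most $C\le CK$.
\end{pr}

\begin{pr}{Proposition \ref{prop:temp}}
We may assume that $\theta>E$, which by \eqref{energy} means $\W>\theta$. Let $K\ge1$, take the sets $A_i$ from Lemma \ref{lem:loc}, and define
\[
X_i(x)=\big|A_i\cap(-\infty,x_i)\big|,\qquad i=1,2,3 .
\]
The field $X$ is Lipschitz, $\|X\|_\infty\le C/K$, and $DX$ is almost everywhere the diagonal matrix with entries $\chi_{A_i}(x_i)$. The first integrand in \eqref{virial} thus equals $\frac12|\nabla v|^2$ on $A$ and is at least $-\frac12|\nabla v|^2$ elsewhere. Consequently,
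\begin{equation}\label{key}
\frac12\W\le\int_{\Omega'\setminus A}|\nabla v|^2\dd x+\theta\sum_{i=1}^3\int_{F_i}u\dd x+\frac CK\Big(\|J\|_1+\int_{\partial\Omega}P\dd\sigma\Big),
\end{equation}
where $F_i=\{x\in\Omega;\ x_i\in A_i\}$ has volume at most $C/K$.

By Lemma \ref{lem:loc} and \eqref{LlogL}, the first term on the right of \eqref{key} is at most $CK(\W/\theta+\sqrt{1+\D})$. By \eqref{equi} with $L=24$, the second is at most $\W/8+C\theta(1+\D)K^{-2/3}$. By \eqref{J} and \eqref{wall}, the third is at most $C\W/K+C\theta(1+\D)K^{-2/3}$. Hence
\[
\W\le C\Big(\frac K\theta+\frac1K\Big)\W+CK\sqrt{1+\D}+C\theta(1+\D)K^{-2/3}.
\]
For $\theta\ge1$ we choose $K=\theta^{3/4}$. There is $\theta_1=\theta_1(\Omega)\ge1$ such that the coefficient of $\W$ on the right is at most $1/2$ when $\theta\ge\theta_1$. For such $\theta$,
\[
\theta<\W\le C\theta(z+z^2),\qquad z=\theta^{-1/4}\sqrt{1+\D}.
\]
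So $z\ge z_0$ for some $z_0=z_0(\Omega)>0$, that is, $\theta\le z_0^{-4}(1+\D)^2$. The proposition follows with $C_*=\max\{\theta_1,z_0^{-4}\}$.
\end{pr}

\section{Symmetry estimates in the ball}\label{sec:sym}
We now take $\Omega=B$, the unit ball, and identify the limits of states with small entropy production. No bound on $\|u\|_\infty$ is available, and the limit may be singular. The goal is the following compactness result.

\begin{proposition}\label{prop:comp}
Let $(u_k,\theta_k)$ be states in $B$ with $\theta_k\to\theta\in(0,\infty)$ and $\D_k\to0$. Along a subsequence, $u_k$ converges in $L^1(B)$ to an isothermal sphere $u$ of temperature $\theta$, and
\[
\W_k\to\int_Buv\dd x,\qquad \int_Bu\ln u\dd x\le\liminf_{k\to\infty}\int_Bu_k\ln u_k\dd x .
\]
\end{proposition}

The symmetry of the limit comes from the next lemma.

\begin{lemma}\label{lem:sym}
For every state in $B$ and every unit vector $e$ there is $c_0\in[-1,1]$ such that the reflection $\varsigma$ in the plane $\{x\cdot e=c_0\}$ satisfies
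\[
\Big|\int_Bu\,(\varphi-\varphi\circ\varsigma)\dd x\Big|^2\int_B(1-|x|^2)u\dd x\le C\|J\|_1
\]
for all $1$-Lipschitz functions $\varphi$ on $\R^3$. Here $C$ is an absolute constant.
\end{lemma}

\begin{remark}
The test field below generates Brock's continuous Steiner symmetrization \cite{Br}. Symmetrization of this kind was applied to stationary aggregation-diffusion equations by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. The sign of the interaction term is obtained by the convexity argument of Brascamp, Lieb and Luttinger \cite{BLL}. Splitting off a quadratic kernel to get a quantitative bound appears in Yan and Yao \cite{YY}. The only result we need from the literature is Anderson's theorem \cite{And} in the following form: if $\Pi,Z\subset\R^2$ are bounded, convex and symmetric about the origin, and $p\in\R^2$, then $|(\Pi+\lambda p)\cap Z|$ is nonincreasing in $\lambda\ge0$.
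\end{remark}

\begin{pr}{Lemma \ref{lem:sym}}
We may assume that $e=e_1$. Write $x=(x_1,x')$, and let $L_{x'}=(-\ell,\ell)$ with $\ell=\sqrt{1-|x'|^2}$. The subgraph
\[
\Sigma=\{(x,z);\ x\in B,\ 0<z<u(x)\}
\]
has Lebesgue measure one. For $(x,z)\in\Sigma$, let $(a,b)$ be the connected component of $\{s\in L_{x'};\ u(s,x')>z\}$ that contains $x_1$, and let $c(x,z)=(a+b)/2$. The endpoints are semicontinuous functions of $(x,z)$, so $c$ is measurable, and $|c|\le1$. For fixed $(x',z)$, an integral in $x_1$ splits into a sum over the components. On each of them $c$ is constant and equals the mean value of $x_1$.

\smallskip
\emph{Step 1: the pressure term.} On a component $(a,b)$ we have
\[
\int_a^bc\,\partial_1\ln u\dd x_1=c\,\big(\ln u(b,x')-\ln u(a,x')\big)\ge0 .
\]
Indeed, if $c>0$, then $a>-\ell$, so that $u(a,x')=z\le u(b,x')$. The case $c<0$ is symmetric. Since $J_1/u=\theta\,\partial_1\ln u-\partial_1v$, it follows that
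\begin{equation}\label{Q}
-\int_\Sigma c\,\partial_1v\le\int_\Sigma c\,\frac{J_1}u\le\|J\|_1 .
\end{equation}

\emph{Step 2: kernels with a sign.} For a symmetric kernel $k$, put
\[
Q[k]=-\frac12\iint_{\Sigma\times\Sigma}\big(c\,\partial_{x_1}+\tilde c\,\partial_{y_1}\big)k(x,y),\qquad c=c(x,z),\quad\tilde c=c(y,\tilde z).
\]
By \eqref{green}, $Q[G]$ converges absolutely, and it equals the left-hand side of \eqref{Q}.

Let $k$ differ from $G$ by a symmetric polynomial. For $x'\ne y'$, regard $k$ as a function of $(x_1,y_1)$ on the rectangle $L_{x'}\times L_{y'}$; it is $C^1$ up to the boundary. Call $k$ \emph{admissible} if each such function is an integral, with respect to a positive measure, of characteristic functions of convex sets symmetric about the origin. We claim that then
\begin{equation}\label{Qpos}
Q[k]\ge0 .
\end{equation}
Write the product of two components as $\Pi+p$, where $p=(c,\tilde c)$ and $\Pi$ is a rectangle centered at the origin. For $0\le\lambda\le1$ the rectangle $\Pi+\lambda p$ lies in $L_{x'}\times L_{y'}$. By Anderson's theorem, $\int_{\Pi+\lambda p}k$ is nonincreasing in $\lambda$. Its left derivative at $\lambda=1$ is
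\[
\int_{\Pi+p}\big(c\,\partial_{x_1}+\tilde c\,\partial_{y_1}\big)k\dd x_1\dd y_1,
\]
which is therefore nonpositive. Summing over the components and integrating in $(x',z,y',\tilde z)$ gives \eqref{Qpos}.

\smallskip
\emph{Step 3: case} (N). Let $\varepsilon=1/(64\pi)$. The function $(4\pi r)^{-1}+\varepsilon r^2$ is positive and nonincreasing on $(0,2]$. Hence the superlevel sets of $G+\varepsilon|x-y|^2$ in $L_{x'}\times L_{y'}$ are intersections of this rectangle with strips $\{|x_1-y_1|<\text{const}\}$, and this kernel is admissible. With $c_0=\int_\Sigma c$, we obtain
\[
Q[G]\ge\varepsilon\iint_{\Sigma\times\Sigma}(c-\tilde c)(x_1-y_1)=\varepsilon\iint_{\Sigma\times\Sigma}(c-\tilde c)^2=2\varepsilon\int_\Sigma(c-c_0)^2 .
\]

\emph{Step 4: case} (D). Set $\alpha=|x-y|^2\le4$, $\beta=(1-|x|^2)(1-|y|^2)\le1$ and $g(s)=(8\pi)^{-1}s^{-3/2}$. The Green function of the ball is
\[
G=\frac1{4\pi}\Big(\frac1{\sqrt\alpha}-\frac1{\sqrt{\alpha+\beta}}\Big)=\int_0^\beta g(\alpha+q)\dd q .
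\]
With $\varepsilon=g(5)$, it follows that
\[
G-\varepsilon\beta=\int_0^1\!\int_0^5\chi_{\{\beta>q\}\cap\{\alpha<s-q\}}\,|g'(s)|\dd s\dd q .
\]
On $L_{x'}\times L_{y'}$ the function $\alpha$ is convex, $\beta$ is log-concave, and both are invariant under $(x_1,y_1)\mapsto(-x_1,-y_1)$. So $G-\varepsilon\beta$ is admissible, and
\[
Q[G]\ge\varepsilon Q[\beta]=2\varepsilon\int_\Sigma c\,x_1\int_B(1-|y|^2)u\dd y=2\varepsilon\int_\Sigma c^2\int_B(1-|y|^2)u\dd y .
\]
In this case we take $c_0=0$.

\smallskip
\emph{Step 5: conclusion.} In both cases, \eqref{Q} now gives
\[
\int_\Sigma(c-c_0)^2\int_B(1-|x|^2)u\dd x\le C\|J\|_1 .
\]
Reflection of each component about its midpoint preserves Lebesgue measure. Therefore
\[
\Big|\int_Bu\,(\varphi-\varphi\circ\varsigma)\dd x\Big|=\Big|\int_\Sigma\big(\varphi(2c-x_1,x')-\varphi(2c_0-x_1,x')\big)\Big|\le2\int_\Sigma|c-c_0|,
\]
and the Cauchy--Schwarz inequality finishes the proof.
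\end{pr}

\begin{pr}{Proposition \ref{prop:comp}}
By \eqref{J} we have $\|J_k\|_1\to0$, so \eqref{virial-x} reads
\begin{equation}\label{virial-k}
\frac12\W_k+\int_{\partial B}P_k\dd\sigma=3\theta+o(1).
\end{equation}
Thus $\W_k$ is bounded, and $(u_k)$ is uniformly integrable by \eqref{LlogL}. By \eqref{green}, the map $u\mapsto v$ is bounded from $L^1(B)$ to $L^2(B)$, so $(v_k)$ is bounded in $H^1(B)$. By Lemma \ref{lem:equi}, $\|h_k\|_2\le1$ and $\|\nabla h_k\|_2\to0$.

Along a subsequence, then, $v_k\rightharpoonup v$ in $H^1(B)$ and $h_k$ converges in $H^1(B)$ to a constant $\sqrt\mu\ge0$. The embedding into $L^2(B)$ and the trace map into $L^2(\partial B)$ are compact. So we may assume that
\begin{equation}\label{ae}
u_k=h_k^2e^{v_k/\theta_k}\to u:=\mu e^{v/\theta}\qquad\text{a.e. in $B$ and a.e. on $\partial B$}.
\end{equation}
By Vitali's theorem, $u_k\to u$ in $L^1(B)$. Hence $u$ has mass one, $\mu>0$, and $v$ is the potential of $u$.

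Fix a unit vector $e$ and pass to the limit in Lemma \ref{lem:sym}, along a further subsequence on which $c_0$ converges. We find that the measure $u\dd x$ is invariant under the reflection in some plane orthogonal to $e$. Its support is $\overline B$, so this plane contains the origin. Reflections generate the orthogonal group. Thus $u$ is radial, and it is an isothermal sphere.

Fatou's lemma gives the inequality for $\int u\ln u$, and also $\int_Buv\dd x\le\liminf\W_k$. It remains to bound $\W_k$ from above. Let $\delta=0$ in case (N) and $\delta=1/(8\pi)$ in case (D). In case (D), $\int_{\partial B}\partial_\nu v_k\dd\sigma=-1$, so $\frac12\int_{\partial B}|\partial_\nu v_k|^2\dd\sigma\ge\delta$. In both cases, \eqref{ae} and Fatou's lemma on $\partial B$ now give
\[
\liminf_{k\to\infty}\int_{\partial B}P_k\dd\sigma\ge4\pi\theta u(1)+\delta ,
\]
where $u(1)$ is the boundary value of $u$. By \eqref{virial-k} and \eqref{poho},
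\[
\limsup_{k\to\infty}\frac12\W_k\le3\theta-4\pi\theta u(1)-\delta=\frac12\int_Buv\dd x ,
\]
as required.
\end{pr}

\section{Blowup in finite time}\label{sec:proof}
We now apply Propositions \ref{prop:temp} and \ref{prop:comp} along solutions. By Lemma \ref{lem:local}, $(u(t),\theta(t))$ is a state for $0<t<T$. For solutions to \eqref{SP}--\eqref{energy}, Jensen's inequality $-\int u\ln u\le\ln|\Omega|$ and \eqref{H} give
\begin{equation}\label{lower}
\theta(t)^{3/2}\ge\frac{e^{\Ent(t)}}{|\Omega|}\ge\frac{e^{\Ent(0)}}{|\Omega|}.
\end{equation}

\begin{pr}{Theorem \ref{thm2}}
Let $C_*$ be the constant of Proposition \ref{prop:temp}.

(i) If $\Ent(0)>\Ent_*$, then \eqref{lower} gives $\theta>\max\{E,4C_*\}$ on $(0,T)$. By Proposition \ref{prop:temp}, $1+\D\ge\sqrt{\theta/C_*}>2$, and so $\D\ge\frac12\sqrt{\theta/C_*}$. From \eqref{H} and \eqref{lower} we obtain
\[
\frac{\mathrm d\Ent}{\mathrm dt}\ge\frac{\theta^{3/2}}{2\sqrt{C_*}}\ge\frac{e^{\Ent}}{2\sqrt{C_*}\,|\Omega|}.
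\]
Hence $0<e^{-\Ent(t)}\le e^{-\Ent(0)}-t/(2\sqrt{C_*}\,|\Omega|)$ for $t<T$, which is the asserted bound.

(ii) Choose $a$ with $3(1-1/p)<a<1/2$. Let $\rho_\epsilon$ be a standard mollifier of width $\epsilon$ centered at a point of $\Omega$. Given a continuous probability density $u_0$, set
\[
u_\epsilon=(1-\epsilon^a)u_0+\epsilon^a\rho_\epsilon .
\]
Then $u_\epsilon\to u_0$ in $L^p$ as $\epsilon\to0$. Near the chosen point $G(x,y)\ge c|x-y|^{-1}$ for some $c>0$, so $\W_\epsilon\ge c'\epsilon^{2a-1}\to\infty$. For small $\epsilon$, the temperature $\theta_\epsilon=\frac23(E+\frac12\W_\epsilon)$ is positive, and $(u_\epsilon,\theta_\epsilon)$ is an initial datum of energy $E$. By convexity,
\[
\int_\Omega u_\epsilon\ln u_\epsilon\dd x\le(1-\epsilon^a)\int_\Omega u_0\ln u_0\dd x+\epsilon^a\Big(3\ln\frac1\epsilon+C\Big),
\]
which is bounded. Since $\theta_\epsilon\to\infty$, the entropy tends to infinity, and (i) applies.

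(iii) Consider first a global solution in any domain. Applying (i) from an arbitrary initial time shows that $\Ent(t)\le\Ent_*$ for all $t$. With \eqref{H} and \eqref{lower}, this gives
\begin{equation}\label{global}
\int_0^\infty\theta\D\dd t<\infty,\qquad\inf_{t\ge0}\theta(t)>0 .
\end{equation}
In particular, $\D(t_k)\to0$ for some $t_k\to\infty$. Now suppose that $E<0$ and, after a translation, that $x\cdot\nu\ge0$ on $\partial\Omega$. Proposition \ref{prop:temp} gives $\limsup\theta(t_k)\le C_*$. By \eqref{virial-x} and \eqref{J},
\[
E=\frac32\theta-\frac12\W\ge-\frac32\theta-C\theta\sqrt\D .
\]
Evaluating at $t_k$ and letting $k\to\infty$, we find $E\ge-\frac32C_*$.
\end{pr}

\begin{pr}{Theorem \ref{thm1}}
The change of variables
\[
(x,t,u,\theta,E)\mapsto(x/R,\ t/R^3,\ R^3u,\ R\theta,\ RE)
\]
shifts the entropy by a constant and reduces the problem to $R=1$.

We begin with (ii). Let $u$ be a global solution, so that \eqref{global} holds. By Proposition \ref{prop:temp}, $\theta\le\Theta:=\max\{E,4C_*\}$ whenever $\D\le1$. Proposition \ref{prop:comp} therefore has the following consequence.
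\begin{itemize}
\item[$(*)$] If $s_k\to\infty$ and $\D(s_k)\to0$, then a subsequence of $u(s_k)$ converges in $L^1$ to an isothermal sphere with energy $E$ and entropy at least $\Ent(0)$.
\end{itemize}
Let $d$ be the Kantorovich distance on the probability measures on $\overline B$, defined by testing with $1$-Lipschitz functions. It is a compact metric for weak convergence. Distinguishing the cases $\D\le1$ and $\D>1$, we have $\|J\|_1\le\sqrt{\Theta\theta\D}+\theta\D$. Hence \eqref{SP} and \eqref{global} give
\[
\sup_{t\le s\le t+1}d(u(t),u(s))\le\int_t^{t+1}\|J(s)\|_1\dd s\to0\qquad(t\to\infty).
\]
For any $t_k\to\infty$, \eqref{global} provides $s_k\in[t_k,t_k+1]$ with $\D(s_k)\to0$. By $(*)$, every $d$-limit point of $u(t)$ as $t\to\infty$ is thus an isothermal sphere with energy $E$ and entropy at least $\Ent(0)$.

The set of these limit points is nonempty and connected, because $t\mapsto u(t)$ is a continuous curve in a compact metric space. It is at most countable by Lemma \ref{lem:emden}. So it consists of one point $u_\infty$, which proves the first part of \eqref{conv}.

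By $(*)$, for each $\epsilon>0$ there is $\epsilon'>0$ such that $\|u(s)-u_\infty\|_1\le\epsilon$ whenever $s$ is large and $\D(s)\le\epsilon'$. By \eqref{global}, the measure of $\{s\in[t,t+1];\ \D(s)>\epsilon'\}$ tends to zero. As $\|u-u_\infty\|_1\le2$, the second part of \eqref{conv} follows.

To prove (i), we use Lemma \ref{lem:emden} again. No isothermal sphere has energy below $E_c$, so by (ii) there is no global solution with $E<E_c$. Every $E\ge E_c$ is the energy of a smooth isothermal sphere, which is a stationary solution.
\end{pr}

\begin{pr}{Theorem \ref{thm3}}
Again let $R=1$. For constant $\theta$, the function
\[
\Phi=\frac{\W}{2\theta}-\int_Bu\ln u\dd x-\ln|B|-3
\]
satisfies $\Phi'=\theta\D$. By \eqref{virial-x}, \eqref{J} and Jensen's inequality, $\Phi\le\sqrt\D$. If $\Phi$ is positive at some time, then $\Phi'\ge\theta\Phi^2$ afterwards, and $T<\infty$. A global solution therefore has $\Phi\le0$ and satisfies \eqref{global}.

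The proof of \eqref{conv} above now applies, with the isothermal spheres of temperature $\theta$ in place of those of energy $E$. By Lemma \ref{lem:emden}, there are at most countably many of them. There are none if $\theta<(4\pi\eta_c)^{-1}$, and there is a smooth one otherwise. This proves the theorem.
\end{pr}

\begin{remark}\label{rem:torus}
In a solid torus of revolution $\Omega$ there are stationary solutions of arbitrarily negative energy. To see this, maximize $\int_\Omega e^w\dd x$ over axisymmetric $w\in\dot H^1_0(\Omega')$ with $\int_{\Omega'}|\nabla w|^2\dd x\le L$. Since $\overline\Omega$ does not meet the axis, the two-dimensional Trudinger inequality gives a maximizer with $e^w\in L^q(\Omega)$ for all $q<\infty$. It is nonnegative, saturates the constraint, and solves $-\Delta w=\lambda u$, where $u=\chi_\Omega e^w/\int_\Omega e^w$ and $\lambda>0$. So $(u,1/\lambda)$ is a stationary state with $E=(3\lambda-L)/(2\lambda^2)$.

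Let $\varrho$ be the distance to the core circle, and fix a small $r_0>0$. The functions $3\min\{N,\ln^+(r_0/\varrho)\}$ have Dirichlet integral $O(N)$, and their exponentials have integral at least $ce^N$. Hence $\ln(|\Omega|^{-1}\int_\Omega e^w)\ge cL$ for large $L$. By Jensen's inequality, $L=\lambda\int_\Omega uw\dd x\ge c\lambda L$. Thus $\lambda$ stays bounded, and $E\to-\infty$ as $L\to\infty$.
\end{remark}

\appendix
\section{Local solutions and isothermal spheres}\label{sec:app}
This appendix records two standard results in the form used above. For the first, compare \cite{Ro,DGP,BN}.

\begin{lemma}\label{lem:local}
Every initial datum generates a unique maximal solution to \eqref{SP}--\eqref{energy} with
\[
u\in C([0,T)\times\overline\Omega)\cap C^{1,2}((0,T)\times\overline\Omega),\qquad\theta>0 .
\]
It has mass one, is positive for $t>0$, and satisfies \eqref{H}. If $T<\infty$, then $\limsup_{t\to T}\|u(t)\|_\infty=\infty$. Apart from \eqref{H}, the same holds for \eqref{SP} with constant $\theta$.
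\end{lemma}

\begin{pr}{Lemma \ref{lem:local}}
In the time variable $s=\int_0^t\theta$, the equation becomes $\partial_su=\nabla\cdot(\nabla u-uV[u])$ with zero flux on $\partial\Omega$, where
\[
V[u]=\frac{\nabla v}{\theta[u]},\qquad\theta[u]=\frac23\Big(E+\frac12\int_\Omega uv\dd x\Big).
\]
By \eqref{green}, $u\mapsto uV[u]$ is locally Lipschitz in the supremum norm on the open set $\{\theta[u]>0\}\subset C(\overline\Omega)$. The Neumann heat kernel $p_s$ satisfies $\int_\Omega|\nabla_yp_s(x,y)|\dd y\le Cs^{-1/2}$. The contraction principle therefore gives a unique local continuous solution of
\[
u(s)=e^{s\Delta}u_0+\int_0^s\!\int_\Omega\nabla_yp_{s-s'}(\cdot,y)\cdot(uV[u])(s',y)\dd y\dd s' .
\]
This is a weak solution of a linear conormal problem with bounded drift. It conserves mass, and it is nonnegative and H\"older continuous for $s>0$. The drift is then H\"older continuous, and Schauder estimates, first in divergence form and then in nondivergence form, show that $u$ is classical \cite{Li}. Positivity follows from the strong maximum principle and Hopf's lemma.

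Since $G$ is symmetric, $\frac32\theta'=\int_\Omega v\,\partial_tu\dd x$. Hence
\[
\frac{\mathrm d\Ent}{\mathrm dt}=\int_\Omega\Big(\frac v\theta-\ln u\Big)\nabla\cdot J\dd x=\theta\D ,
\]
and $\theta$ is bounded below by \eqref{lower}. If $T<\infty$ and $u$ is bounded, then $\theta$ and $uV[u]$ are bounded, and the range of $s$ is finite. By the integral equation, $u$ has a limit in $C(\overline\Omega)$ with $\theta[u]>0$, so the solution can be continued. For constant $\theta$, replace $\theta[u]$ by $\theta$.
\end{pr}

The second lemma belongs to the classical theory of Emden's equation \cite{Ch,LW}. As before, $\delta=0$ in case (N) and $\delta=1/(8\pi)$ in case (D).

\begin{lemma}\label{lem:emden}
The isothermal spheres in the unit ball are the smooth densities
\[
u(r)=\theta\xi^2e^{-\psi(\xi r)},\qquad\theta=\frac1{4\pi\eta(\xi)},\qquad E=\delta-\frac{\Lambda(\xi)}{4\pi}\qquad(\xi>0),
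\]
and the singular density $u(r)=2\theta/r^2$, for which $\eta$ and $\Lambda$ are replaced by $2$ and $1/4$. Each of them satisfies
\begin{equation}\label{poho}
\frac12\int_Buv\dd x=3\theta-4\pi\theta u(1)-\delta .
\end{equation}
The functions $\eta$ and $\Lambda$ have ranges $(0,\eta_c]$ and $(-\infty,\Lambda_c]$, with $\eta_c>2$ and $\Lambda_c>1/4$. They take each value at most countably many times.
\end{lemma}

\begin{pr}{Lemma \ref{lem:emden}}
Let $u$ be an isothermal sphere, and let $m(r)$ be its mass in $B_r$. Then $v_r=-m/(4\pi r^2)$ and $\theta u_r=uv_r$, so $u$ is smooth and decreasing on $(0,1]$. As functions of $s=\ln r$, the positive quantities $a=m/(4\pi\theta r)$ and $b=r^2u/\theta$ satisfy
\begin{equation}\label{ab}
a'=b-a,\qquad b'=b(2-a),\qquad -\infty<s\le0 .
\end{equation}
Since $u$ decreases, $b\le3a$, and so $b'\le b(2-b/3)$. This forces $b\le6$, for otherwise $b$ would become infinite at some finite earlier $s$. Also $a=r^{-1}\int_0^rb\dd r'\le6$.

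The function $H=\frac12(a-2)^2+b-2\ln b$ has its only minimum at $(2,2)$, and $H'=-(a-2)^2$. If $H$ is bounded as $s\to-\infty$, LaSalle's principle gives $(a,b)\to(2,2)$ in that limit. As $H$ is nonincreasing, $(a,b)\equiv(2,2)$, which is the singular sphere. Otherwise $b\to0$, and hence $a\to0$, as $s\to-\infty$. Then \eqref{ab} gives $b=O(r)$, so $a=O(r)$ and $v_r$ is bounded. Thus $u(0)$ is finite, and uniqueness for \eqref{emden} gives the stated form with $\xi^2=u(0)/\theta$. The condition $m(1)=1$ reads $4\pi\theta\eta(\xi)=1$. Conversely, each listed density is an isothermal sphere.

In all cases $r^3u\to0$ as $r\to0$, and Newton's theorem gives
\[
\frac12\int_Buv\dd x+\delta=\int_0^1\frac{m\,m_r}{4\pi r}\dd r=-4\pi\theta\int_0^1r^3u_r\dd r=3\theta-4\pi\theta u(1).
\]
This is \eqref{poho}. It yields $4\pi(\delta-E)=3/(2a)-b/a^2$, with $a$ and $b$ evaluated at $r=1$, which is the formula for the energy.

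The curve $(a,b)=(\xi\psi',\xi^2e^{-\psi})$ solves the system in \eqref{ab} for all $s=\ln\xi\in\R$. By LaSalle's principle it tends to $(2,2)$ as $\xi\to\infty$. This point is a focus, with eigenvalues $(-1\pm i\sqrt7)/2$. The functions $\eta=a$ and $\Lambda=3/(2a)-b/a^2$ have nonzero gradients there, so they oscillate about their limits $2$ and $1/4$. As $\xi\to0$, we have $\eta\sim\xi^2/3$ and $\Lambda\sim-9/(2\xi^2)$. This determines the ranges. Finally, $\eta$ and $\Lambda$ are real analytic and nonconstant on $(0,\infty)$, so their level sets are at most countable.
\end{pr}

\begin{thebibliography}{99}
\bibitem{And} T.~W. Anderson, \emph{The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc., 6 (1955), pp.~170--176.

\bibitem{An} V.~A. Antonov, \emph{Most probable phase distribution in spherical star systems and conditions for its existence}, Vestnik Leningrad. Univ., 7 (1962), p.~135.

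\bibitem{Bi} P.~Biler, \emph{Existence and nonexistence of solutions for a model of gravitational interaction of particles, III}, Colloq. Math., 68 (1995), pp.~229--239.

\bibitem{BHN} P.~Biler, D.~Hilhorst, and T.~Nadzieja, \emph{Existence and nonexistence of solutions for a model of gravitational interaction of particles, II}, Colloq. Math., 67 (1994), pp.~297--308.

\bibitem{BN} P.~Biler and T.~Nadzieja, \emph{Global and exploding solutions in a model of self-gravitating systems}, Rep. Math. Phys., 52 (2003), pp.~205--225.

\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb, and J.~M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal., 17 (1974), pp.~227--237.

\bibitem{Br} F.~Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr., 172 (1995), pp.~25--48.

\bibitem{CHVY} J.~A. Carrillo, S.~Hittmeir, B.~Volzone, and Y.~Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math., 218 (2019), pp.~889--977.

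\bibitem{Ch} S.~Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{CRS} P.-H. Chavanis, C.~Rosier, and C.~Sire, \emph{Thermodynamics of self-gravitating systems}, Phys. Rev. E, 66 (2002), 036105.

\bibitem{CSR} P.-H. Chavanis, J.~Sommeria, and R.~Robert, \emph{Statistical mechanics of two-dimensional vortices and collisionless stellar systems}, Astrophys. J., 471 (1996), pp.~385--399.

\bibitem{DGP} C.~J. van Duijn, I.~A. Guerra, and M.~A. Peletier, \emph{Global existence conditions for a nonlocal problem arising in statistical mechanics}, Adv. Differential Equations, 9 (2004), pp.~133--158.

\bibitem{GW} M.~Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math., 37 (1982), pp.~303--342.

\bibitem{He} L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc., 36 (1972), pp.~505--510.

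\bibitem{Ho} T.~Hosono, \emph{Boundedness of radial solutions to the parabolic-parabolic Keller--Segel system on the plane with subcritical mass}, arXiv:2610.28230, 2026.

\bibitem{Li} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LW} D.~Lynden-Bell and R.~Wood, \emph{The gravo-thermal catastrophe in isothermal spheres and the onset of red-giant structure for stellar systems}, Mon. Not. R. Astron. Soc., 138 (1968), pp.~495--525.

\bibitem{Ro} C.~Rosier, \emph{Probl\`eme de Cauchy pour une \'equation parabolique mod\'elisant la relaxation des syst\`emes stellaires auto-gravitants}, C. R. Acad. Sci. Paris S\'er. I Math., 332 (2001), pp.~903--908.

\bibitem{St} R.~Sta\'nczy, \emph{On an evolution system describing self-gravitating particles in microcanonical setting}, Monatsh. Math., 162 (2011), pp.~197--224.

\bibitem{Ste} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

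\bibitem{Wi} M.~Winkler, \emph{Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system}, J. Math. Pures Appl., 100 (2013), pp.~748--767.

\bibitem{YY} X.~Yan and Y.~Yao, \emph{Sharp stability for the interaction energy}, Arch. Ration. Mech. Anal., 246 (2022), pp.~603--629.
\end{thebibliography}

\end{document}
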